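\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem*{appen}{Lemma A}
\newtheorem{step}{Step}[section]
\newtheorem{parti}{Part}[section]
\newcommand{\Kh}{\mathfrak K_{\rm heat}}
\newcommand{\Ks}{\mathfrak K_{\Sigma}}
\begin{document}

\title{Observability implies the spectral inequality and the observation at one time\\ for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lebeau--Robbiano spectral inequality, or equivalently the observation estimate at one time, is known to imply observability of the heat equation with cost $e^{K/T}$. We prove the converse, with explicit constants and an arbitrarily small enlargement of the observation set, for every nonnegative self-adjoint operator satisfying the Davies--Gaffney estimate. These properties are also equivalent to approximate observability of the wave equation with exponential cost. The converse extends to non-self-adjoint and higher order equations, and to coefficients with Gevrey regularity in time. Examples show that the estimates and the Gevrey threshold are sharp.
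\end{abstract}

\section{Introduction and main results}

Let $A$ be a nonnegative self-adjoint operator on $L^2(X)$, the model being the Dirichlet Laplacian in a domain. We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(X)$ and $L^2(\omega)$, and $E_\lambda$ for the range of the spectral projector $1_{[0,\lambda]}(A)$. Much of the control theory of the equation $\partial_tu+Au=0$ rests on three inequalities, each required to hold for some $c\geq1$, $K>0$ and $\beta\in(0,1)$. They are the observability estimate
\begin{equation}
\|e^{-TA}f\|\leq ce^{K/T}\Big(\int_0^T\|e^{-tA}f\|_\omega^2\,dt\Big)^{1/2},\qquad 0<T\leq1,\ f\in L^2(X),\tag{O}
\end{equation}
the observation at one time
\begin{equation}
\|e^{-TA}f\|\leq\big(ce^{K/T}\|e^{-TA}f\|_\omega\big)^\beta\|f\|^{1-\beta},\qquad T>0,\ f\in L^2(X),\tag{I}
\end{equation}
and the spectral inequality
\begin{equation}
\|f\|\leq ce^{K\sqrt\lambda}\|f\|_\omega,\qquad\lambda\geq0,\ f\in E_\lambda.\tag{S}
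\end{equation}

They come from three different methods. Inequality (O), the dual form of null controllability, follows from the global parabolic Carleman estimates of Fursikov and Imanuvilov \cite{FI}. Inequality (S) follows from elliptic Carleman estimates \cite{LR,LZ,JL}. Inequality (I) was obtained by logarithmic convexity in \cite{PW,BP,P}, with applications to bang-bang and impulse control \cite{PW,PWX}. It is known that
\[
{\rm(S)}\Longleftrightarrow{\rm(I)}\Longrightarrow{\rm(O)}
\]
(see \cite{AEWZ,M2,P} and the Appendix).

The last arrow has been used in one direction only. When a Carleman estimate gives observability for a new operator, (S) and (I) are sought afresh. The inverse square potential is a typical case: observability holds up to the Hardy constant \cite{E}, Phung \cite{P} proves (S) in a smaller range, and \cite{LWZ} describes the general case as unknown. To our knowledge, the converse has been established only in settings where both properties were separately characterized by the thickness of $\omega$ \cite{EV,WWZZ,DR}. In general, (O) was known to give a lower bound on $\omega$ for one eigenfunction or quasimode \cite{DM,LL}. Laurent and L\'eautaud \cite[Section 1.2]{LL} point out that boundary observation on an interval rules out a purely abstract converse.

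We show that locality is the only missing assumption. Let $(X,d)$ be a metric space with a $\sigma$-finite Borel measure, and put $\omega_r=\{x;\ d(x,\omega)<r\}$. We assume the Davies--Gaffney estimate
\begin{equation}
\|1_Ee^{-tA}1_F\|\leq e^{-d(E,F)^2/4t}\qquad\text{for all Borel sets }E,F\text{ and all }t>0.\tag{DG}
\end{equation}
It holds on arbitrary open sets, for measurable or degenerate coefficients and for singular potentials (see Section 3).

\begin{thm}\label{t1}
Assume {\rm(DG)}. Let $\omega$ be a Borel set, and suppose that for one time $T>0$ and some $C_T\geq1$,
\begin{equation}\label{obs}
\|e^{-TA}f\|\leq C_T\sup_{0\leq t\leq T}\|e^{-tA}f\|_\omega\qquad\text{for all }f\in L^2(X).
\end{equation}
Then for all $r>0$, $\lambda\geq0$ and $f\in E_\lambda$,
\[
\|f\|\leq\Big(11+88\,\frac{TB}{r^2}\Big)^{2B}\|f\|_{\omega_r},\qquad\text{where }B=5\lambda T+\ln(2C_T).
\]
\end{thm}

Theorem \ref{t1} turns any bound on the control cost into a spectral inequality, with no dependence on the dimension or the geometry. If $C_T=ce^{K/T^\gamma}$ for $T\leq1$, the choice $T=\lambda^{-1/(1+\gamma)}$ gives
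\begin{equation}\label{gam}
\|f\|\leq\exp\big(C\lambda^{\gamma/(1+\gamma)}\ln\lambda\big)\|f\|_{\omega_r},\qquad\lambda\geq2,\ f\in E_\lambda.
\end{equation}
For instance, \cite[Lemma 2.2]{LWZ} gives $\gamma=6$ for $-\Delta-\mu|x|^{-2}$ with $\mu\leq(n-2)^2/4$ in a bounded $C^2$ domain, and \eqref{gam} applies. In the main case $\gamma=1$, the product $TB$ stays bounded and the logarithm disappears.

To state the resulting equivalence we add a fourth property. Let $v$ solve $v''+Av=0$ with data $(v_0,v_1)$, and put
\[
N_j=\|(1+A)^{j/2}v_0\|+\|(1+A)^{(j-1)/2}v_1\|,\qquad j=0,1.
\]
Approximate observability with exponential cost means that, for some $R>0$, $c\geq1$ and $K>0$,
\begin{equation}
N_0\leq ce^{K\tau}\|v\|_{L^2(\omega\times(-R,R))}+\frac c\tau N_1\qquad\text{for all }\tau\geq1,\text{ whenever }N_1<\infty.\tag{W}
\end{equation}
As in \cite{LL}, $\Kh(\omega)$ and $\Ks(\omega)$ denote the infima of the admissible $K$ in (O) and (S).

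\begin{thm}\label{t2}
Assume {\rm(DG)}. The spectral inequality {\rm(S)} on a Borel set $\omega$ implies {\rm(I)}, {\rm(O)} and {\rm(W)} on $\omega$. Conversely, each of {\rm(I)}, {\rm(O)} and {\rm(W)} on $\omega$ implies {\rm(S)} on $\omega_r$ for every $r>0$. Moreover,
\begin{equation}\label{const}
\Ks(\omega_r)\leq9\sqrt{\Kh(\omega)}\,\ln\Big(11+176\,\frac{\Kh(\omega)}{r^2}\Big).
\end{equation}
In particular, if one of the four properties holds for all nonempty open sets, then so do the other three.
\end{thm}

Thus the conclusions of the three methods are equivalent. Estimate \eqref{const} reverses Miller's inequality $\Kh\leq4\Ks^2$ \cite{M2}. The passage from waves to heat goes back to Russell \cite{R}, and in the form (W)$\Rightarrow$(O) it is proved in \cite{LL}. Theorem \ref{t2} shows that it can be reversed as well. For the Laplacian no enlargement is needed.

\begin{coro}\label{c1}
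Let $A$ be the Dirichlet or Neumann Laplacian in an arbitrary connected open set $\Omega\subset\mathbb R^n$. If one of {\rm(O)}, {\rm(I)}, {\rm(S)}, {\rm(W)} holds for one set $\omega\Subset\Omega$, then all four hold for every subset of $\Omega$ of positive measure.
\end{coro}

Inequality (I) makes sense without any spectral theory, and so does the converse. Let $U(t,s)$, $0\leq s\leq t\leq2$, be a strongly continuous evolution family on a Banach space $\mathcal X$. Let $|\cdot|_\omega$ and $|\cdot|_{\omega'}$ be two seminorms bounded by the norm; one may think of $L^p(\omega)$ and $L^p(\omega_r)$.

\begin{thm}\label{t3}
Let $M\geq1$, $K,\kappa,\gamma>0$ and $1\leq\sigma<1+1/\gamma$. Suppose that $\|U(t,s)\|\leq M$ and that, for all $f\in\mathcal X$ and $0\leq s<t\leq2$,
\begin{itemize}
\item[(a)] $\|U(t,s)f\|\leq Me^{K/(t-s)^\gamma}\sup_{s\leq\tau\leq t}|U(\tau,s)f|_\omega$;
\item[(b)] $|U(t,s)f|_\omega\leq M|f|_{\omega'}+Me^{-\kappa/(t-s)^\gamma}\|f\|$;
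\item[(c)] $u=U(\cdot,0)f$ is smooth on $(0,2]$, and $\|u^{(j)}(t)\|\leq M^{j+1}(j/t+j^\sigma)^j\|f\|$ for $j\geq1$.
\end{itemize}
Then for every $\beta\in(0,1)$ there is $C>0$ such that
\[
\|U(T,0)f\|\leq\big(e^{C/T^\gamma}|U(T,0)f|_{\omega'}\big)^\beta\|f\|^{1-\beta},\qquad0<T\leq1,\ f\in\mathcal X.
\]
\end{thm}

No relation between $K$ and $\kappa$ is required. Assumptions (b) and (c) hold, with $\gamma=1$, for second order parabolic systems in divergence form whose complex coefficients are bounded measurable in $x$ and Gevrey of order $\sigma$ in $t$. For such systems with $\sigma<2$, observability at cost $e^{K/(t-s)}$ therefore implies the observation at one time. For systems of order $2m$ one takes $\gamma=1/(2m-1)$.

Our last result shows that these statements are sharp.

\begin{thm}\label{t4}
In {\rm(i)--(iii)}, $A$ is the Dirichlet Laplacian in $\Omega$.
\begin{itemize}
\item[(i)] For $\Omega=(0,\pi)$ and $\omega=(0,r)$ with $r<1/2$, the constant $\Kh(\omega)$ is bounded independently of $r$, while $\Ks(\omega_r)\geq\ln(1/(2r))$.
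\item[(ii)] For each $\gamma>1$ there are open sets $\omega\subset\Omega\subset\mathbb R^2$ such that \eqref{obs} holds with $C_T=ce^{K/T^\gamma}$ for $T\leq1$, while \eqref{gam} with $r=1$ is optimal up to the value of $C$.
\item[(iii)] There are open sets $\omega\subset\Omega\subset\mathbb R^2$ such that the heat equation is observable from $\omega$ in every time, while no inequality $\|e^{-TA}f\|\leq C\|e^{-TA}f\|_{\omega_1}^\beta\|f\|^{1-\beta}$ with $T,C,\beta>0$ holds.
\item[(iv)] Theorem \ref{t3} is false for $\gamma=1$ and $\sigma=2$.
\end{itemize}
\end{thm}

The example in (iv) has a rank one coupling. We do not know whether the Gevrey assumption is needed for purely differential equations. In particular, Theorem \ref{t3} does not contain the result of \cite{PW} for potentials that are merely bounded in time.

Section 2 explains the strategy and proves two extrapolation lemmas. In Section 3 we check the assumptions for differential operators. Sections 4 to 7 prove the four theorems in order, and the Appendix recalls the classical implications.

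\section{The strategy of logarithmic convexity in time}

Suppose that a solution of size one is of size $e^{-L}$ on $\omega_r$ at one instant. By (DG), it remains of size $e^{-L}$ on $\omega$ during a time $s=r^2/4L$. Observability over a time $\delta$ costs $e^{K/\delta}$, so it is useful only when $\delta\gg K/L$. The interval supplied by locality is too short, but \emph{the ratio $\delta/s$ can be chosen independent of $L$}. Regularity in time bridges such a ratio with a H\"older loss only.

The tools for doing this are classical. Analyticity in time has been used before to pass from cylinders to measurable sets of times \cite{AEWZ,WZ,LWZ}, and Gaussian bounds have been used to bound control costs from below \cite{M1}. The new point is to combine the two, so that one instant suffices.

\begin{lemm}\label{l1}
Let $g$ be an entire function with values in a Banach space, with $\|g(z)\|\leq e^{\Lambda|z|}$ for some $\Lambda\geq0$. Let $0<s\leq T$, and suppose that $\|g\|\leq\varepsilon\leq1$ on $[0,s]$. Then
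\[
\sup_{0\leq t\leq T}\|g(t)\|\leq e^{4\Lambda T}\varepsilon^{1/\ln(4eT/s)}.
\]
\end{lemm}

\begin{proof}
Put $z(w)=\frac s4(w+2+w^{-1})$ and $W=4T/s\geq4$. The map $z$ sends the unit circle onto $[0,s]$, and the image of $[1,W]$ contains $[s,T]$. On the circle $|w|=eW$ we have $|z(w)|\leq eT+s\leq4T$. By Hadamard's three circles theorem, for $1\leq w\leq W$,
\[
\|g(z(w))\|\leq\varepsilon^\theta e^{4\Lambda T(1-\theta)},\qquad\theta=1-\frac{\ln w}{\ln(eW)}\geq\frac1{\ln(eW)}.\qedhere
\]
\end{proof}

Without analyticity we use a Taylor polynomial instead.

\begin{lemm}\label{l2}
Let $u\in C^J([T-\delta,T+\delta];\mathcal X)$ with $J\geq1$, and let $|\cdot|$ be a seminorm bounded by the norm. Let $0<s\leq\delta$, $q=\delta/s$ and $\rho=\frac{\delta^J}{J!}\sup\|u^{(J)}\|$. Then
\[
\sup_{[T-\delta,T]}|u|\leq(6q)^J\Big(\sup_{[T,T+s]}|u|+2\rho\Big).
\]
\end{lemm}

\begin{proof}
The Taylor polynomial $P$ of degree $J-1$ at $T$ satisfies $\|u-P\|\leq\rho$. By Chebyshev's inequality, a real polynomial of degree at most $J$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2|x|)^J$ for $|x|\geq1$. By the Hahn--Banach theorem this extends to vector-valued polynomials and seminorms. The increasing affine map sending $[T,T+s]$ onto $[-1,1]$ sends $[T-\delta,T]$ onto $[-1-2q,-1]$. Hence
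\[
\sup_{[T-\delta,T]}|P|\leq(2+4q)^J\sup_{[T,T+s]}|P|,
\]
and the lemma follows since $2+4q\leq6q$.
\end{proof}

\section{The assumptions}

The estimates of this section are standard. We recall them to show that they require no regularity in $x$.

\begin{parti}
The Davies--Gaffney estimate.
\end{parti}

Let $\Omega\subset\mathbb R^n$ be open. Let $A$ be associated with a closed nonnegative form
\[
Q(v)=\int_\Omega a\nabla v\cdot\overline{\nabla v}+V|v|^2,
\]
possibly with a Robin term, where $a$ is real symmetric and $0\leq a\leq I$. Assume that the form domain is stable under multiplication by bounded Lipschitz functions. For such a real function $\phi$,
\[
{\rm Re}\,Q(v,e^{2\phi}v)=Q(e^\phi v)-\int_\Omega a\nabla\phi\cdot\nabla\phi\,|e^\phi v|^2\geq-\|\nabla\phi\|_\infty^2\|e^\phi v\|^2.
\]
Thus $\|e^\phi e^{-tA}f\|\leq e^{t\|\nabla\phi\|_\infty^2}\|e^\phi f\|$. Taking $\phi=\frac d{2t}\min(d(\cdot,F),d)$ with $d=d(E,F)$ gives (DG). The critical Hardy potential is reached by monotone convergence of forms.

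For a second order system in divergence form with bounded coefficients satisfying G\aa rding's inequality, the same computation gives
\[
\|e^\phi U(t,s)f\|\leq e^{C(1+\|\nabla\phi\|_\infty^2)(t-s)}\|e^\phi f\|.
\]
This yields (b) with $\gamma=1$ and $\omega'=\omega_r$. For order $2m$ and Dirichlet conditions, the weighted energy estimate of Davies \cite{D} yields (b) with $\gamma=1/(2m-1)$.

\begin{parti}\label{p2}
Regularity in time.
\end{parti}

Let $\mathcal V\subset H\subset\mathcal V'$ be a Gelfand triple. Suppose that $A(t):\mathcal V\to\mathcal V'$ satisfies G\aa rding's inequality uniformly on $[0,2]$, and that $\|A^{(i)}(t)\|\leq R^{i+1}i!^\sigma$ for all $i\geq0$. We check (c) for $u'+A(t)u=0$, $u(0)=f$.

Fix $t\in(0,2]$ and $j\geq1$. Put $h=\frac12(j/t+j^\sigma)^{-1}$ and $t_k=t-(j+1-k)h\geq0$, and define
\[
a_k=\sup_{[t_k,t]}\|u^{(k)}\|_H+\|u^{(k)}\|_{L^2(t_k,t;\mathcal V)},\qquad0\leq k\leq j.
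\]
The energy estimate gives $a_0\leq C\|f\|$. For $k\geq1$, let $\chi$ vanish before $t_{k-1}$, equal $1$ after $t_k$, and be affine in between. Then
\[
(\partial_t+A)(\chi u^{(k)})=-\chi'\sum_{i=0}^{k-1}\binom{k-1}iA^{(i)}u^{(k-1-i)}-\chi\sum_{i=1}^k\binom kiA^{(i)}u^{(k-i)}.
\]
The differentiations are justified inductively by difference quotients. For $i\leq k\leq j$ we have
\[
\binom ki\|A^{(i)}\|\leq R(Rj^\sigma)^i\leq R(R/h)^i.
\]
The energy estimate with a source in $L^2(\mathcal V')$ therefore gives $a_k\leq C\sum_{i=1}^k(R/h)^ia_{k-i}$. By induction $a_j\leq((1+C)R/h)^ja_0$, which is (c).

\section{Proof of Theorem 1.1}

Let $f\in E_\lambda$ with $\|f\|=1$. We may assume that $\|f\|_{\omega_r}<1$. Let $L>0$ be any number such that $\|f\|_{\omega_r}\leq e^{-L}$. We have to bound $L$.

\begin{step}
Smallness during a short time.
\end{step}

Put $s=\min(T,r^2/4L)$ and split $f=1_{\omega_r}f+1_{X\setminus\omega_r}f$. By (DG),
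\[
\|e^{-tA}f\|_\omega\leq e^{-L}+e^{-r^2/4t}\leq2e^{-L},\qquad0<t\leq s.
\]

\begin{step}
Extrapolation.
\end{step}

Since $f\in E_\lambda$, the function $g(z)=\frac121_\omega e^{-zA}f$ is entire and satisfies $\|g(z)\|\leq e^{\lambda|z|}$. Lemma \ref{l1} gives
\[
\sup_{0\leq t\leq T}\|e^{-tA}f\|_\omega\leq2\exp\Big(4\lambda T-\frac L{\ln(4eT/s)}\Big).
\]

\begin{step}
Use of observability.
\end{step}

We insert this bound in \eqref{obs} and use $\|e^{-TA}f\|\geq e^{-\lambda T}$. We obtain
\[
L\leq B\ln(4eT/s)\leq B\ln\big(4e(1+4TL/r^2)\big).
\]
Set $x=L/B$ and $a=4TB/r^2$. Since $1+ax\leq(1+2a)e^{x/2}$, we get $x\leq\ln(4e(1+2a))+x/2$. As $4e<11$, it follows that
\[
L\leq2B\ln\big(11+88\,TB/r^2\big).
\]
This holds for every admissible $L$, which proves Theorem \ref{t1}.

\section{Proof of Theorem 1.2}

The implications (S)$\Leftrightarrow$(I)$\Rightarrow$(O) are Lemma A. Three implications remain.

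\begin{step}
From observability to the spectral inequality.
\end{step}

If (O) holds, then so does \eqref{obs} with $C_T=ce^{K/T}$ for $T\leq1$. For $\lambda\geq K/5$ we apply Theorem \ref{t1} with $T=\sqrt{K/(5\lambda)}$. Then
\[
B=2\sqrt{5K\lambda}+\ln(2c),\qquad TB=2K+T\ln(2c).
\]
Consequently
\[
2B\ln\Big(11+88\frac{TB}{r^2}\Big)\leq4\sqrt{5K}\,\ln\Big(11+176\frac K{r^2}\Big)\sqrt\lambda+C,
\]
with $C$ independent of $\lambda$. Smaller values of $\lambda$ are covered because $E_\lambda$ increases with $\lambda$. This proves (S) on $\omega_r$, and also \eqref{const} since $4\sqrt5<9$.

\begin{step}
From the spectral inequality to waves.
\end{step}

Assume (S). Let $\tau\geq1$, $k=\lceil3(2K+1)\tau\rceil$ and $R=6K+4$. Let $\rho$ be the convolution of $k$ copies of $\frac\tau21_{[-1/\tau,1/\tau]}$. It is even and supported in $[-R,R]$, and both $\rho$ and $\rho'$ have $L^2$ norm at most $\tau^{3/2}$. Its Fourier transform is
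\[
m(\xi)=\Big(\frac{\sin(\xi/\tau)}{\xi/\tau}\Big)^k,
\]
so $m\geq(4/5)^k$ on $[0,\tau]$ and $|m|\leq2^{-k}$ on $[2\tau,\infty)$. Put $f_j=m(\sqrt A)v_j$ for $j=0,1$. By parity,
\[
f_0=\int\rho(s)v(s)\,ds,\qquad f_1=-\int\rho'(s)v(s)\,ds.
\]
Hence $\|f_j\|_\omega\leq\tau^{3/2}\mathcal O$, where $\mathcal O=\|v\|_{L^2(\omega\times(-R,R))}$. Applying (S) to $1_{[0,4\tau^2]}(A)f_j$, we find
\[
(4/5)^k\|1_{[0,\tau^2]}(A)v_j\|\leq ce^{2K\tau}\big(\tau^{3/2}\mathcal O+2^{-k}N_1\big).
\]
Our choice of $k$ ensures that $(5/8)^ke^{2K\tau}\leq e^{-\tau}\leq1/\tau$. The spectral components of $(v_0,v_1)$ above $\tau^2$ contribute at most $N_1/\tau$ to $N_0$. This gives (W).

\begin{step}
From waves to the spectral inequality.
\end{step}

Assume (W), and let $f\in E_\lambda$ with $\|f\|=1$. We take $(v_0,v_1)=(f,0)$ and $\tau=2c\sqrt{1+\lambda}$. The last term in (W) is then at most $1/2$, and
\[
1\leq Ce^{C\sqrt\lambda}\sup_{0\leq s\leq R}\|\cos(s\sqrt A)f\|_\omega.
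\]
By \cite[Theorem 3.4]{CS}, (DG) is equivalent to finite speed of propagation: $1_E\cos(s\sqrt A)1_F=0$ for open sets $E,F$ and $|s|<d(E,F)$. Applied to small neighborhoods of $\omega$ and $X\setminus\omega_r$, this gives
\[
\|\cos(s\sqrt A)f\|_\omega\leq\|f\|_{\omega_r},\qquad0\leq s\leq r/2.
\]
We use Lemma \ref{l1} with $g(z)=1_\omega\cos(z\sqrt A)f$, $\Lambda=\sqrt\lambda$, $T=R$ and $s=\min(R,r/2)$. It yields $1\leq Ce^{C\sqrt\lambda}\|f\|_{\omega_r}^\theta$, where $\theta>0$ depends only on $R/r$. This is (S) on $\omega_r$.

Finally, every nonempty open set contains $\omega_r$ for some open ball $\omega$ and some $r>0$. This gives the last assertion of Theorem \ref{t2}.

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorem \ref{t2}, (S) holds on some $\omega_r\Subset\Omega$. We now argue as in \cite{AEWZ}. For $f\in E_\lambda$, the function $\cosh(y\sqrt A)f$ is harmonic in $\Omega\times\mathbb R$. Interior estimates give, on each compact subset of $\Omega$,
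\[
|\partial^\alpha f|\leq\mathcal M\,|\alpha|!\,\varrho^{-|\alpha|},\qquad\mathcal M=Ce^{\sqrt\lambda}\|f\|,
\]
with $C$ and $\varrho$ independent of $f$ and $\lambda$.

By \cite{V} and \cite[Theorem 4]{AEWZ}, a function satisfying these bounds on a ball $B_{2a}$ obeys $\|f\|_{L^\infty(B_a)}\leq C\|f\|_{L^1(E)}^\theta\mathcal M^{1-\theta}$ for every $E\subset B_a$ of positive measure. Here $C$ and $\theta\in(0,1)$ depend only on $n,a,\varrho$ and $|E|$. Since $\Omega$ is connected, finite chains of balls give
\[
\|f\|_{\omega_r}\leq C\|f\|_E^\theta\big(e^{\sqrt\lambda}\|f\|\big)^{1-\theta}
\]
for any $E\subset\Omega$ of positive measure, with new constants. Hence (S) holds on $E$, and Theorem \ref{t2} gives the other three properties.
\end{proof}

\section{Proof of Theorem 1.3}

We may assume $K\geq\kappa$ and $\|f\|=1$. Put $u(t)=U(t,0)f$, and suppose that $|u(T)|_{\omega'}\leq e^{-L}$ with $L\geq1$.

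\begin{step}
Choice of the parameters.
\end{step}

Set
\[
\eta=\frac{1-\beta}2,\quad s=\Big(\frac\kappa L\Big)^{1/\gamma},\quad\delta=\Big(\frac K{\eta L}\Big)^{1/\gamma},\quad q=\frac\delta s,\quad J=\Big\lceil\frac{\eta L}{\ln(6q)}\Big\rceil.
\]
The ratio $q\geq1$ depends neither on $L$ nor on $T$. We have
\[
\delta/T\leq C(LT^\gamma)^{-1/\gamma},\qquad\delta J^{\sigma-1}\leq CL^{\sigma-1-1/\gamma}.
\]
Since $\sigma<1+1/\gamma$ and $T\leq1$, there is $L_0\geq1$, independent of $T$, such that $L\geq L_0/T^\gamma$ implies
\begin{equation}\label{par}
\delta\leq T/2,\qquad eM\delta\big(2/T+J^{\sigma-1}\big)\leq(6q)^{-1/\eta}.
\end{equation}
We assume $L\geq L_0/T^\gamma$ in the next step.

\begin{step}
Smallness after time $T$, then before time $T$.
\end{step}

By (b), $|u|_\omega\leq2M^2e^{-L}$ on $[T,T+s]$. By (c), \eqref{par} and $J^J\leq e^JJ!$, the remainder in Lemma \ref{l2} satisfies
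\[
\rho\leq M\big(eM\delta(2/T+J^{\sigma-1})\big)^J\leq M(6q)^{-J/\eta}\leq Me^{-L}.
\]
Since $(6q)^J\leq6qe^{\eta L}$, that lemma gives
\[
\sup_{[T-\delta,T]}|u|_\omega\leq24qM^2e^{-(1-\eta)L}.
\]
Now we apply (a) on $[T-\delta,T]$, where the cost is $Me^{\eta L}$. We obtain
\begin{equation}\label{fin}
\|u(T)\|\leq24qM^3e^{-\beta L}.
\end{equation}

\begin{step}
Conclusion.
\end{step}

Let $\varepsilon=|u(T)|_{\omega'}$. If $\varepsilon\leq e^{-L_0/T^\gamma}$, we use \eqref{fin} with $e^{-L}=\varepsilon$, or with $L\to\infty$ when $\varepsilon=0$. Otherwise we use $\|u(T)\|\leq M$. In both cases
\[
\|u(T)\|\leq24qM^3\big(e^{L_0/T^\gamma}\varepsilon\big)^\beta,
\]
which proves Theorem \ref{t3}.

\section{Proof of Theorem 1.4}

We use the following form of the one-dimensional observability estimate.

\begin{lemm}\label{l3}
There is an absolute constant $K_0$ such that, for $\ell\geq2$ and $r,T\in(0,1]$, the solutions of the Dirichlet heat equation on $(0,\ell)$ satisfy
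\[
\|u(T)\|\leq C_re^{K_0\ell^2/T}\|u\|_{L^2((0,r)\times(0,T))},
\]
with $C_r$ depending only on $r$.
\end{lemm}

\begin{proof}
On the unit interval, $\|u(T)\|\leq Ce^{C/T}\|\partial_xu(0,\cdot)\|_{L^2(0,T)}$ for $T\leq1$ \cite{Se,M1}. By scaling, on $(0,\ell)$,
\[
\|u(T)\|\leq C\ell^{1/2}e^{2C\ell^2/T}\|\partial_xu(0,\cdot)\|_{L^2(T/2,T)}.
\]
Odd reflection and interior regularity give $|\partial_xu(0,t)|\leq Ch^{-5/2}\|u\|_{L^2((0,h)\times(t-h^2,t))}$. We take $h=r\sqrt{T/2}$ and absorb the powers of $\ell$ and $1/T$ in the exponential.
\end{proof}

\begin{parti}
Proof of {\rm(i)}.
\end{parti}

Lemma \ref{l3} gives $\Kh((0,r))\leq K_0\pi^2$. For odd $N$, the function $f=\sin^Nx$ belongs to $E_{N^2}$. It satisfies $\|f\|_{(0,2r)}\leq(2r)^N$, while $\|f\|^{1/N}\to1$. Hence $\Ks((0,2r))\geq\ln(1/(2r))$.

\begin{parti}
Proof of {\rm(ii)} and {\rm(iii)}.
\end{parti}

We imitate a confining potential, as in \cite{DM}, by thin rectangles. Given $\mu_j\geq j^2$, put
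\[
\Omega=\bigcup_{j\geq10}(0,j)\times\big(j,j+\pi/\sqrt{\mu_j}\big),\qquad\omega=\Omega\cap\{x_1<1\}.
\]
On the $j$th rectangle, each transverse Fourier coefficient of a solution has the form $e^{-\nu t}w(x_1,t)$, where $\nu\geq\mu_j$ and $w$ solves the heat equation on $(0,j)$. We apply Lemma \ref{l3} to $w$ on $(0,T/2)$ and sum the squares. For $T\leq1$, the heat equation in $\Omega$ is thus observable from $\omega$ with constant at most
\begin{equation}\label{cost}
C\sup_j\exp\big(2K_0j^2/T-\mu_jT/2\big).
\end{equation}

Let $S(\lambda)$ be the best constant in $\|f\|\leq S(\lambda)\|f\|_{\omega_1}$ for $f\in E_\lambda$. Choose an odd integer $N$ between $j\sqrt{\mu_j}$ and $2j\sqrt{\mu_j}$. Let
\[
f=\sin^N(\pi x_1/j)\,\sin\big(\sqrt{\mu_j}(x_2-j)\big)
\]
on the $j$th rectangle, and $f=0$ elsewhere. Then $f\in E_{41\mu_j}$. The first factor is at least $2^{-N/2}$ on $[j/4,3j/4]$ and at most $(2\pi/j)^N$ on $(0,2)$. Therefore
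\begin{equation}\label{low}
\ln S(41\mu_j)\geq j\sqrt{\mu_j}\,\ln(j/9).
\end{equation}

For (ii), take $\mu_j=j^{2k}$ with $k=(\gamma+1)/(\gamma-1)$. The exponent in \eqref{cost} is positive only if $j\leq CT^{-1/(k-1)}$, so it is at most $CT^{-\gamma}$. Since $j\sqrt{\mu_j}=\mu_j^{\gamma/(1+\gamma)}$ and $S$ is nondecreasing, \eqref{low} gives $\ln S(\lambda)\geq c'\lambda^{\gamma/(1+\gamma)}\ln\lambda$ for some $c'>0$ and all large $\lambda$.

For (iii), take $\mu_j=j^2\ln j$. Then \eqref{cost} is finite for every $T$, and \eqref{low} shows that $\lambda^{-1}\ln S(\lambda)$ is unbounded as $\lambda\to\infty$. A H\"older inequality at one time $T$, applied to $e^{TA}f$ with $f\in E_\lambda$, would give $S(\lambda)\leq Ce^{C\lambda}$.

\begin{parti}
Proof of {\rm(iv)}.
\end{parti}

We use Tychonoff's series. Let $\theta(t)=e^{-600/t}$ for $t>0$ and $\theta(t)=0$ for $t\leq0$. Cauchy's estimate on the disc of center $t$ and radius $t/2$ gives
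\[
|\theta^{(j)}(t)|\leq j!\,(2/t)^je^{-400/t}\leq200^{-j}j!^2.
\]
Put $\psi(t)=\theta(|t-1|)$ and
\[
W(x,t)=\sum_{j\geq0}\psi^{(j)}(t)\frac{x^{2j+1}}{(2j+1)!},\qquad0\leq x\leq5.
\]
This function solves the heat equation, with $W(0,t)=0$, $\partial_xW(0,t)=\psi(t)$ and $W(\cdot,1)=0$. Using $(j+k)!\leq2^{j+k}j!\,k!$, we get $|\partial_t^kW|+|\partial_t^k\partial_xW|\leq12\,k!^2$.

Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,5]$. The function
\[
g=(\partial_t-\partial_x^2)(\chi W)=-2\chi'\partial_xW-\chi''W
\]
is supported in $2\leq x\leq3$ and is Gevrey of order $2$ in $t$. On $\mathcal X=L^2(0,5)\times\mathbb C$ we consider
\[
\partial_tu-\partial_x^2u=g(x,t)\,y,\qquad y'=0,\qquad u(0,t)=u(5,t)=0.
\]
The two seminorms are the $L^2$ norms of $u$ on $\omega=(0,1)\cup(4,5)$ and on $\omega'=(0,2)\cup(3,5)$.

The nonzero solution $(u,y)=(\chi W,1)$ has $u(\cdot,1)=0$, so the conclusion of Theorem \ref{t3} fails at $T=1$. Assumption (b) follows from (DG) and Duhamel's formula. Assumption (c) holds with $\sigma=2$ by Part \ref{p2}. It remains to check (a) on an interval $[s,t]$ of length $\delta\leq2$.

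Put $\phi(\tau)=\theta(\tau-s)\theta(t-\tau)$, so that $|\phi^{(j)}|\leq(j+1)200^{-j}j!^2$, and define
\[
Z(x,\tau)=\sum_{j\geq0}(-1)^j\phi^{(j)}(\tau)\frac{x^{2j}}{(2j)!}.
\]
Then $\partial_\tau Z+\partial_x^2Z=0$ and $Z(0,\tau)=\phi(\tau)$. Moreover $Z$ vanishes at $\tau=s$ and $\tau=t$, and $Z$, $\partial_xZ$ are bounded on $[0,5]\times[s,t]$ by an absolute constant. Integrating by parts over this rectangle,
\[
\iint gZ=\int_s^t\psi\phi\,d\tau\geq\frac\delta4e^{-9600/\delta}.
\]
For the lower bound we kept only the middle half of $[s,t]$, with the set $|\tau-1|<\delta/8$ removed.

Let $\zeta\in C_0^\infty(0,5)$ be equal to $1$ on $[1,4]$. Testing the equation against $\zeta Z$ gives, for any solution $(u,y)$,
\[
y\iint gZ=-\iint u\,(2\zeta'\partial_xZ+\zeta''Z).
\]
The right-hand side involves $u$ only on $\omega$. Hence $|y|\leq Ce^{C/\delta}\sup_{[s,t]}\|u\|_\omega$. On $[s,t]$, the function $u$ differs from a solution of the free heat equation by at most $C|y|$ in $L^2(0,5)$. Lemma \ref{l3} therefore gives a bound of the same form for $\|u(t)\|$. This is (a), and the proof of Theorem \ref{t4} is complete.

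\section*{Appendix}

The following lemma is known \cite{AEWZ,M2,P}. We include the proof to show that it needs neither a discrete spectrum nor (DG).

\begin{appen}
For every nonnegative self-adjoint operator $A$ and every Borel set $\omega$, {\rm(S)} and {\rm(I)} are equivalent, and they imply {\rm(O)}.
\end{appen}

\begin{proof}
Assume (I) and let $f\in E_\lambda$ with $\lambda>0$. Applying (I) to $e^{TA}f$ gives $\|f\|\leq ce^{K/T+\lambda T(1-\beta)/\beta}\|f\|_\omega$. The choice $T=\lambda^{-1/2}$ yields (S).

Assume (S), and put $u(t)=e^{-tA}f$. Splitting $u(T)$ at the level $\lambda$, we get
\[
\|u(T)\|\leq ce^{K\sqrt\lambda}\big(\|u(T)\|_\omega+2e^{-\lambda T}\|f\|\big).
\]
We use $K\sqrt\lambda\leq(1-\beta)\lambda T+K^2/(4(1-\beta)T)$ and choose $\lambda$ with $e^{-\lambda T}\|f\|=\|u(T)\|_\omega$, letting $\lambda\to\infty$ if this quantity vanishes. This gives (I).

Assume (I) again, and let $T\leq1$. Put
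\[
q=\frac{1-\beta}{1-\beta/2},\qquad t_m=Tq^m,\qquad\delta_m=t_m-t_{m+1},\qquad I_m=\int_{t_{m+1}}^{t_m}\|u(t)\|_\omega\,dt.
\]
In the upper half of $[t_{m+1},t_m]$ there is a time $t$ with $\|u(t)\|_\omega\leq2I_m/\delta_m$. Applying (I) between $t_{m+1}$ and $t$, we obtain
\[
\|u(t_m)\|\leq\big(e^{C/\delta_m}I_m\big)^\beta\|u(t_{m+1})\|^{1-\beta}.
\]
By the choice of $q$, the numbers $b_m=e^{-2C/\delta_m}\|u(t_m)\|$ satisfy $b_m\leq I_m^\beta b_{m+1}^{1-\beta}\leq I_m+b_{m+1}$. Since $b_m\to0$, summing gives $b_0\leq\int_0^T\|u(t)\|_\omega\,dt$, and (O) follows.
\end{proof}

\end{document}
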